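\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vs}{\varsigma}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\SI}{\mathcal{S}}
\newcommand{\NI}{\mathcal{N}}
\newcommand{\Hc}{H^{n-1}_\infty}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Multiwell Liouville theorems and stresses of rank two]
{On multiwell Liouville theorems and stresses of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K=\bigcup_{i=1}^m SO(n)A_i$. We prove that a gradient which is
close to $K$ and has small interfacial energy is close to a single well,
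with the optimal scaling, provided each well is separated from the others
by a frame-indifferent quasiconvex function whose derivative at that well
has rank at most two. The hypotheses of Jerrard--Lorent and
Chermisi--Conti are special cases of rank one. For $n=2$ the result is a
characterization: the estimates hold if and only if no well meets the
quasiconvex hull of the others. For every $n\ge3$ we show that rank three
does not suffice. We also sharpen the conclusion, and we replace the
bound on second derivatives by a bound on the Hausdorff content of the
minority phase.
\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Liouville, a smooth map on a domain whose
gradient is a rotation at every point is a rigid motion. Friesecke, James
and M\"uller \cite{FJM} made this quantitative: if $U\subset\R^n$ is a
bounded connected Lipschitz domain, $n\ge2$ and $1<p<\infty$, then
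\begin{equation}\label{fjm}
\min_{R\in SO(n)}\|Du-R\|_{L^p(U)}\le C(U,p)\,\|d(Du,SO(n))\|_{L^p(U)}
\end{equation}
for all $u\in W^{1,p}(U;\R^n)$; see \cite[Section 2.4]{CS} for $p\ne2$.
We write $d$ for the Euclidean distance.

This paper concerns a union $K=K_1\cup\dots\cup K_m$ of $m\ge2$ distinct
wells $K_i=SO(n)A_i$ with $\det A_i>0$. Estimate \eqref{fjm} extends to
two strongly incompatible wells \cite{CM,DS}, and the compact
submanifolds to which it extends are characterized in \cite{Bo}. When $K$
has rank-one connections, laminates rule out such an extension, and one
assumes in addition that interfaces are small. Let
$\Omega'\subset\subset\Omega$ be connected and let $1\le p,q<\infty$.
Jerrard and Lorent \cite[Theorem 1]{JL} proved that there are $a,C>0$
such that, for $\vs\in(0,1]$, the bound
\begin{equation}\label{energy}
\frac1\vs\int_\Omega d^p(Du,K)+\vs^q|D^2u|^q\,dx\le a
\end{equation}
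implies
\begin{equation}\label{old}
\min_i\int_{\Omega'}d^p(Du,K_i)\,dx\le C\vs^{1/p}.
\end{equation}
Their hypothesis, automatic for $m=2$, is that for each $i$ there is a
vector $v$ with
\begin{equation}\label{oldhyp}
|A_iv|>\max_{j\ne i}|A_jv|\qquad\text{or}\qquad
|A_i^{-T}v|>\max_{j\ne i}|A_j^{-T}v|.
\end{equation}
(The statement in \cite{JL} asks for nonzero determinants; the proof uses
positive ones.)

We replace \eqref{oldhyp} by a weaker condition. Recall that a continuous
$f:\R^{n\times n}\to\R$ is quasiconvex if
$\int(f(M+D\vp)-f(M))\,dx\ge0$ for every $M$ and every compactly
supported Lipschitz $\vp$. We say that $f$ \emph{exposes} $K_i$ if it is
quasiconvex, of class $C^2$ near $A_i$, and
\[
f(RM)=f(M)\ \text{ for all }R\in SO(n)\text{ and all }M,\qquad
f(A_i)>\max_{j\ne i}f(A_j).
\]
The associated stresses form a convex cone of symmetric matrices,
\[
\SI_i:=\{Df(A_i)A_i^T:\ f\text{ exposes }K_i\}.
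\]
We also use the Hausdorff content
$\Hc(F):=\inf\{\sum_k r_k^{n-1}:F\subset\bigcup_kB_{r_k}(x_k)\}$.
Our main result is the following.

\begin{theorem}\label{T1}
Suppose that each $\SI_i$ contains a matrix of rank at most $2$. Let
$1\le p,q<\infty$, let $\Omega\subset\R^n$ be bounded and open, and let
$\Omega'\subset\subset\Omega$ be connected. There are $a_0,C>0$ with the
following property. If $u\in W^{1,p}\cap W^{2,q}(\Omega;\R^n)$ satisfies
\eqref{energy} with $0<a\le a_0$ and $\vs\in(0,1]$, then for some $i$
\begin{equation}\label{new1}
\int_{\Omega'}d^p(Du,K_i)\,dx\le C\big(a\vs+a^{\beta}\vs^{1/p}\big),
\qquad \beta:=1+\frac{p-1}{p(n-1)}.
\end{equation}
If $p>1$, there are also $R\in K_i$ and an open set $\omega$ with
$\Hc(\omega)\le Ca$ such that
\begin{equation}\label{new2}
\int_{\Omega'}|Du-R|^p\,dx\le C\big(a\vs+a^{\beta}\vs^{1/p}\big),\qquad
\int_{\Omega'\setminus\omega}|Du-R|^p\,dx\le Ca\vs .
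\end{equation}
\end{theorem}

Either alternative in \eqref{oldhyp} gives an element of $\SI_i$ of rank
one, so Theorem \ref{T1} contains the theorem of \cite{JL}. Section
\ref{S:ex} gives explicit criteria and shows that the class of admissible
wells is strictly larger in every dimension, already for $m=3$. The
dependence on $a$, and the second estimate in \eqref{new2} with $\vs$ in
place of $\vs^{1/p}$, improve on \cite{JL} even for two wells.

Second derivatives serve only to confine the minority phases to a set of
small content. We deduce Theorem \ref{T1} from a statement in which they
do not appear.

\begin{theorem}\label{T2}
Suppose that $\SI_1$ contains a matrix of rank at most $2$, and let
$p,\Omega,\Omega'$ be as above. There are $\eta_0,C>0$ with the following
property. Let $u\in W^{1,p}(\Omega;\R^n)$, let $F\subset\Omega$ be a
Borel set with $\Hc(F)\le\eta$, where $0<\eta\le\eta_0$, and put
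\[
\ep:=\|d(Du,K)\|_{L^p(F)}+\|d(Du,K_1)\|_{L^p(\Omega\setminus F)}.
\]
Then
\begin{equation}\label{new3}
\int_{\Omega'}d^p(Du,K_1)\,dx\le
C\Big(\ep^p+\eta^{\frac n{n-1}(1-\frac1p)}\ep\Big).
\end{equation}
If $p>1$, there are $R\in K_1$ and an open set $\omega$ with
$\Hc(\omega)\le C\eta$ such that $\int_{\Omega'}|Du-R|^p$ obeys the same
bound and $\|Du-R\|_{L^p(\Omega'\setminus\omega)}\le C\ep$.
\end{theorem}

The next theorem shows how much of the hypothesis is necessary. The
quasiconvex hull $X^{qc}$ of a compact set $X$ consists of the matrices
$M$ with $f(M)\le\max_Xf$ for every quasiconvex $f$. We say that
\eqref{old} \emph{fails} if, for $\Omega=B_1$ and $\Omega'=B_{1/2}$, no
choice of $a,C>0$ makes it a consequence of \eqref{energy}.

\begin{theorem}\label{T3}
\begin{enumerate}
\item[(i)] $\SI_i$ is empty if and only if
$A_i\in(K\setminus K_i)^{qc}$. In that case \eqref{old} fails for $p=1$
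and every $q$.
\item[(ii)] For every $n\ge3$ there is a set $K$ such that each $\SI_i$
contains a matrix of rank $3$, and \eqref{old} fails for $1\le p<2$ and
every $q$.
\item[(iii)] If $n=3$ and the conclusion of Theorem \ref{T2} holds for
$p=1$, then the closure of $\SI_1$ contains a nonzero matrix of rank at
most $2$.
\end{enumerate}
\end{theorem}

In the plane the rank condition is vacuous, so Theorems \ref{T1} and
\ref{T3}(i) give

\begin{corollary}
Let $n=2$. The implication \eqref{energy}$\,\Rightarrow\,$\eqref{old}
holds, with suitable constants, for all $p,q,\Omega,\Omega'$ if and only
if $A_i\notin(K\setminus K_i)^{qc}$ for every $i$.
\end{corollary}

\begin{remark}
For $n=3$, Theorems \ref{T2} and \ref{T3}(iii) leave one case undecided,
in which singular matrices occur only on the boundary of $\SI_1$. For
$n\ge4$ we do not claim that the rank condition is necessary for every
$K$.
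\end{remark}

\begin{remark}
The last term in \eqref{new3} is sharp for compatible wells. Suppose
$A_1+b\otimes\nu\in K_2$, and fix a nonzero, nonnegative
$\chi\in C_c^\infty(B_1)$. For small $t,\rho>0$ take $F=B_\rho$,
$\eta=\rho^{n-1}$ and
$u(x)=A_1x+b\min\{(x\cdot\nu)_+,\,t\rho\chi(x/\rho)\}$. Then
$\ep\le Ct\rho^{n/p}$, and both sides of \eqref{new3} are of order
$t\rho^n$. This is the familiar thin lens; compare \cite{AKKR}.
\end{remark}

Estimates of this type begin with Lorent \cite{Lo}, who treated
bi-Lipschitz maps and two planar wells of equal determinant. Conti and
Schweizer \cite{CS} obtained the optimal scaling for any two planar
wells. In higher dimensions the closest results are \cite{JL} and the
contemporaneous work of Chermisi and Conti \cite{CC}, which covers
$p=q=1$ under the first alternative in \eqref{oldhyp}. Both papers point
out that some hypothesis on the wells is needed. It is observed in
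\cite{JL} that for $n=2$ the argument of \cite{CS} also applies when the
majority well has strictly the smallest determinant. Our example for
Theorem \ref{T3}(ii) shows that this criterion is false for $n\ge3$. A
version without second derivatives was proved in \cite{AKKR} for
bi-Lipschitz maps and two planar wells. Davoli and Friedrich \cite{DF}
obtain bounds of the order of the elastic energy for two wells with a
single rank-one connection, under an additional anisotropic penalization.
Exposure by quasiconvex functions, without a rank condition, was studied
by Zhang \cite{Zh}.

\subsection{Ingredients in the proof}

Suppose $A_1=I$. The first half of the proof uses no hypothesis on the
wells. As in \cite{CS,CC,JL}, the map $u$ nearly preserves the distance
between most pairs of points. We prove this in Section \ref{S:pairs}
under a bound on content alone. In Section \ref{S:remove} we apply it on
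each ball of a Whitney covering. The result is a map $v$ that agrees with
$u$ outside a set $\omega$ of small content and whose \emph{one-well}
energy is controlled. For symmetrized gradients, replacements of this
kind were constructed in \cite{CCI,CCS}.

The second half, in Section \ref{S:proof}, uses two-dimensional discs
where \cite{CC,JL} use segments. Let $f$ expose $SO(n)$, with $f(I)=0$
and $\sigma=Df(I)$. On bounded sets $d(\cdot,SO(n))$ is controlled by
$d(\cdot,K)$ and $-f$, so we need a lower bound for integrals of $f(Du)$.
Write $f(I+H)=\sigma:H+\Phi(H)$. If $\sigma$ has rank at most $2$, then
$\sigma:D(u-v)$ is a divergence in two variables. Its integral over a
disc in those variables vanishes if the boundary circle avoids $\omega$.
Most circles avoid a set of small $(n-1)$-dimensional content, whereas
two-dimensional spheres need not. This is why two is the critical rank.

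The function $\Phi$ involves all the derivatives of $u$, so the disc has
to be thickened. For a cutoff $\zeta$ and $z=u-\id$ we use the inequality
\begin{equation}\label{loc}
\int\zeta\,\Phi(Dz)\,dx\ge-C\|D\zeta\|_\infty\int_{\{\zeta>0\}}
\Big(\gamma|Dz|^2+\frac{|z|^2}\gamma\Big)dx
\qquad\text{for }\gamma>\sup_{\{\zeta>0\}}|z| .
\end{equation}
Its right side turns out to be superlinear in the one-well energy. We
absorb it by iterating over thinner and thinner neighborhoods of the
disc, and then we average over all discs. The counterexamples of Section
\ref{S:nec} in dimension $n\ge3$ exploit the opposite situation, in which
a thin tube carries the minority phases from the boundary to the
interior.

\subsection{Proof of \eqref{loc}}

The argument is a form of De Giorgi's averaging over cutoff functions.

\begin{lemma}\label{L:loc}
Let $\Phi$ be quasiconvex, with $|\Phi(H)|\le C_0|H|^2$ for $|H|\le L+1$.
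Let $\zeta:\R^n\to[0,1]$ be Lipschitz with compact support, and let $z$
be Lipschitz near that support, with $|Dz|\le L$. Then \eqref{loc} holds
with $C=3C_0$.
\end{lemma}

\begin{proof}
We may assume $\Lambda:=\|D\zeta\|_\infty>0$. For $0<t<1$ put
$\chi_t=\min\{1,(\zeta-t)_+/(\Lambda\gamma)\}$. Then
$|D(\chi_tz)|\le|Dz|+|z|/\gamma\le L+1$ on $\{\zeta>0\}$. Almost
everywhere, $D(\chi_tz)$ equals $0$ on $\{\zeta\le t\}$ and $Dz$ on
$\{\zeta\ge t+\Lambda\gamma\}$. By quasiconvexity,
\[
0\le\int\Phi(D(\chi_tz))\le\int_{\{\zeta>t\}}\Phi(Dz)
+3C_0\int_{\{t<\zeta<t+\Lambda\gamma\}}
\Big(|Dz|^2+\frac{|z|^2}{\gamma^2}\Big).
\]
Now integrate over $t\in(0,1)$.
\end{proof}

\section{Preliminaries}

\subsection{Notation and quoted results}

Balls $B_r(x)$ are open, $B_r=B_r(0)$, and $|S|$ is the Lebesgue measure
of $S$. Matrices carry the inner product $M:N=\mathrm{tr}(M^TN)$ and its
norm. A rigid motion is a map $x\mapsto Rx+c$ with $R\in SO(n)$.
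Constants may depend on $n,p,q$, the wells, the domains, a fixed exposing
function and a given Lipschitz bound $L$. From the definition of content,
\begin{equation}\label{vol}
|F|\le|B_1|\,\Hc(F)^{\frac n{n-1}}.
\end{equation}
If $l$ is affine, $B$ is a ball of radius $r$, and $S\subset B$ satisfies
$|S|\ge|B|/2$, then
\begin{equation}\label{affine}
\sup_B|l|+r|Dl|\le Cr^{-n}\int_S|l|.
\end{equation}

We use the truncation lemma \cite[Proposition A.1]{FJM}. If $U$ is a
bounded Lipschitz domain, $1\le p<\infty$, $u\in W^{1,p}(U;\R^n)$ and
$\lambda>0$, there is a $C\lambda$-Lipschitz map $w$ with
\begin{equation}\label{trunc}
\int_U|Du-Dw|^p\le C\int_{U\cap\{|Du|>\lambda\}}|Du|^p .
\end{equation}
For $\lambda=2\max_i|A_i|$ the right side is at most $C\int_Ud^p(Du,K)$.

We also use the Sobolev--Korn inequality \cite[Chapter II]{Te}: for
Lipschitz $\vp$ on a ball $B$ of radius $r$ there is an affine $l$ with
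$\|\vp-l\|_{L^{n/(n-1)}(B)}\le C\|\sym D\vp\|_{L^1(B)}$. If $\vp$
vanishes on half of $B$, then \eqref{affine} allows us to take $l=0$.
H\"older's inequality then gives
\begin{equation}\label{korn}
\int_B|\vp|\le C\delta^{1/n}r\int_B|\sym D\vp|
\qquad\text{if }|B\cap\{\vp\ne0\}|\le\delta|B|,\quad\delta\le\tfrac12 .
\end{equation}

The change of variables $x\mapsto A_1x$ replaces $A_j$ by $A_jA_1^{-1}$
and $f(M)$ by $f(MA_1)$. It preserves $\SI_1$ and changes contents and
energies by bounded factors. In Theorems \ref{T2} and \ref{T3}(iii) we
may therefore assume that $A_1=I$.

\subsection{Locating the majority phase}

The following is a variant of \cite[Lemma 2]{JL}.

\begin{lemma}\label{L:major}
Let $U\subset\subset U'\subset\Omega$ be connected Lipschitz domains. If
$u$ satisfies \eqref{energy} with $a$ small, there are an index $i$ and a
Borel set $F\subset U$ such that $\Hc(F)\le Ca$ and $d(Du,K_i)=d(Du,K)$
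a.e.\ in $U\setminus F$.
\end{lemma}

\begin{proof}
Let $4\kappa$ be the least distance between two wells, and let
$\phi_i=d(Du,K_i)$. Then $\phi_i=d(Du,K)$ wherever $\phi_i<2\kappa$.
Since $\vs|D^2u|\le1+\vs^q|D^2u|^q$, \eqref{energy} gives
$\int_{\{d(Du,K)>\kappa\}}|D^2u|\le Ca$. By the coarea formula there are
$t_i\in(\kappa,2\kappa)$ such that $F_i=U'\cap\{\phi_i>t_i\}$ has
perimeter at most $Ca$ in $U'$. Also $|\bigcap_iF_i|\le Ca$, so
$|U'\setminus F_i|\ge|U'|/(2m)$ for some $i$. For this $i$ the relative
isoperimetric inequality yields $|F_i|\le Ca^{n/(n-1)}$.

Let $F$ be the set of points of $U$ at which $F_i$ has density one. For
small $a$, each $x\in F$ is the center of a ball $B_r(x)\subset U'$ of
which $F_i$ occupies exactly half. The perimeter of $F_i$ in this ball is
at least $cr^{n-1}$. Vitali's covering lemma now gives $\Hc(F)\le Ca$.
\end{proof}

\subsection{Non-stretching pairs}

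Let $B$ be a ball of radius at most $1$. We recall two elementary facts,
proved in \cite[Lemmas 4 and 5]{JL}. For $g\ge0$ and open $G$,
\begin{equation}\label{segments}
\begin{gathered}
\int_B\int_B\int_{[x,y]}g\,dH^1dx\,dy\le C\int_Bg,\\
|\{(x,y)\in B\times B:[x,y]\cap G\ne\emptyset\}|\le C\Hc(G).
\end{gathered}
\end{equation}

\begin{lemma}\label{L:stretch}
Let $w\in L^1(B;\R^n)$ and let $\nu\ge0$ be a finite Borel measure on
$B$. Suppose that $b\cdot\partial_\tau w\le1+\nu$ in the sense of
distributions for all unit vectors $b,\tau$. If $G$ is open,
$\ep\ge\nu(B\setminus G)$ and $\delta>0$, then
\[
\big|\{(x,y)\in B\times B:|w(x)-w(y)|>|x-y|+\ep/\delta\}\big|
\le C\big(\delta+\Hc(G)\big).
\]
\end{lemma}

\begin{proof}
Fix a compact $G_0\subset G$. Let $w_k$ and $g_k$ be the mollifications
at scale $1/k$ of $w$ and of the restriction of $\nu$ to
$B\setminus G_0$. They are defined on concentric balls that exhaust $B$.
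For large $k$ we have $|\partial_\tau w_k|\le1+g_k$ outside $G$. We
integrate along segments, and use \eqref{segments} and Fatou's lemma, to
get
\[
\iint_{\{[x,y]\cap G=\emptyset\}}\big(|w(x)-w(y)|-|x-y|\big)_+dx\,dy
\le C\nu(B\setminus G_0).
\]
Let $G_0$ increase to $G$, and apply Chebyshev's inequality and the
second estimate in \eqref{segments}.
\end{proof}

\section{Non-shrinking pairs}\label{S:pairs}

The next result corresponds to \cite[Propositions 3 and 4]{JL} and
\cite[Proposition 2.1]{CC}, which assume bounds on second derivatives. We
keep their strategy of applying the non-stretching argument to an
inverse. Our inverse is defined by a signed sum over preimages and
differentiated by Piola's identity, a device familiar from the study of
weak inverses; compare \cite{Sv}.

\begin{proposition}\label{P:pairs}
Given $L\ge1$ and $\theta>0$, there are $\delta_0,C>0$ with the following
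property. Let $w:B_r\to\R^n$ be $L$-Lipschitz, and let $F$ be a Borel set
with $\Hc(F\cap B_r)\le\delta_0r^{n-1}$. Then there is a rigid motion $l$
such that
\[
|w-l|\le Cr^{1-n}\int_{B_r\setminus F}d(Dw,SO(n))
\]
on $B_{r/2}$, outside a set of measure at most $\theta r^n$.
\end{proposition}

\begin{proof}
Scale so that $r=1$. Write $\delta=\delta_0$, $\mu=d(Dw,SO(n))$ and
$\ep=\int_{B_1\setminus F}\mu$. The constants $C$ within this proof do
not depend on $\delta$, which is fixed at the end. If $\ep\ge\delta^2$
we can take $l(x)=w(0)+x$, so assume $\ep<\delta^2$. Then
$\int_{B_1}\mu\le C\delta$ by \eqref{vol}. We apply \eqref{fjm} with
exponent $2n$ and Morrey's inequality. After composing $w$ with a rigid
motion, we have
\[
|w-\id|\le\gamma:=C\delta^{1/(2n)}\quad\text{in }B_1 .
\]
We require $\gamma<1/8$, so that $\deg(w,B_1,\cdot)=1$ on $B_{3/4}$.

\emph{Step 1.} For a.e.\ $\xi\in B_{3/4}$ define
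\[
\hat w(\xi)=\sum_{x\in w^{-1}(\xi)}x\,\mathrm{sgn}\det Dw(x).
\]
This function is integrable by the area formula. Let
$0\le\psi\in C_c^\infty(B_{3/4})$ and $|b|=|\tau|=1$. The function
$\psi\circ w$ has compact support in $B_1$, and the field
$(\adj Dw)\tau$ is divergence free. Hence
\[
-\int b\cdot\hat w\,\partial_\tau\psi\,d\xi
=-\int(b\cdot x)\,D(\psi\circ w)\cdot(\adj Dw)\tau\,dx
=\int\psi(w)\,b\cdot(\adj Dw)\tau\,dx .
\]
We have $b\cdot(\adj Dw)\tau\le\det Dw+C\mu$. Moreover
$\int\psi(w)\det Dw=\int\psi$ by the degree formula (see \cite{FG}). Thus
$b\cdot\partial_\tau\hat w\le1+\nu$ in $B_{3/4}$, where $\nu$ is the
image of $C\mu\,dx$ under $w$.

Choose open sets $G\supset F\cap B_1$ and $G'\supset w(G\cap B_1)$ of
content at most $C\delta$. Then $\nu(B_{3/4}\setminus G')\le C\ep$. We
apply Lemma \ref{L:stretch} to $(w,\mu\,dx,G)$ and to $(\hat w,\nu,G')$.
It shows that
\begin{equation}\label{both}
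|w(x)-w(y)|\le|x-y|+C\ep/\delta,\qquad
|\hat w(\xi)-\hat w(\xi')|\le|\xi-\xi'|+C\ep/\delta
\end{equation}
outside subsets of $B_1\times B_1$ and $B_{3/4}\times B_{3/4}$,
respectively, of measure at most $C\delta$.

\emph{Step 2.} Let $Z$ be the set where $w$ is not differentiable or
$\det Dw\le1/2$. Then $|Z|+|w(Z)|\le C\delta$. For a.e.\
$\xi\in B_{3/4}\setminus w(Z)$ the degree equals the number of preimages,
so $\hat w(\xi)$ is the only preimage. Let $Y$ be a Borel set of such
points, of full measure in $B_{3/4}\setminus w(Z)$, and let
$X=w^{-1}(Y)\subset B_{3/4+\gamma}$. Since
\[
|B_{3/4}|-C\delta\le|Y|=\int_X\det Dw\le|X|+C\delta,
\]
we have $|B_{1/2}\setminus X|\le C\gamma$. The map $w:X\to Y$ is a
bijection with inverse $\hat w$ and Jacobian at least $1/2$. So the
second exceptional set in \eqref{both} pulls back to a subset of
$X\times X$ of measure at most $C\delta$. Call a pair $(x,y)$ \emph{good}
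if
\[
\big|\,|w(x)-w(y)|-|x-y|\,\big|\le\ep':=C\ep/\delta .
\]
We have shown that the pairs in $B_{1/2}\times B_{1/2}$ that are not good
have measure at most $C\gamma$.

\emph{Step 3.} Fix small balls about $0,e_1/4,\dots,e_n/4$, with radius
depending only on $n$, such that any choice of one point from each spans
a uniformly nondegenerate simplex. For small $\gamma$, Fubini's theorem
and Chebyshev's inequality give such a choice $x_0,\dots,x_n$ with two
properties. All pairs $(x_j,x_k)$ are good, and the set $S$ of points
$y\in B_{1/2}$ for which some $(x_k,y)$ is not good has measure at most
$C\sqrt\gamma$.

Define $M$ by $M(x_k-x_0)=w(x_k)-w(x_0)$. Then $|M-I|\le C\gamma$, and
polarization gives $|M^TM-I|\le C\ep'$. Hence $|M-R|\le C\ep'$ for some
$R\in SO(n)$. For $y\in B_{1/2}\setminus S$ and every $k$, polarization
also gives
\[
\big|(w(y)-w(x_0))\cdot M(x_k-x_0)-(y-x_0)\cdot(x_k-x_0)\big|\le C\ep' .
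\]
It follows that $|w(y)-w(x_0)-R(y-x_0)|\le C\ep'$. It remains to fix
$\delta$ so small that $|S|\le\theta$.
\end{proof}

\section{Removing the minority phase}\label{S:remove}

\begin{proposition}\label{P:remove}
Let $w:\R^n\to\R^n$ be $L$-Lipschitz, let $\eta>0$, and let $F$ be a
Borel set with $\Hc(F)\le\eta$. Put $g=d(Dw,SO(n))$ outside $F$ and $g=0$
on $F$. Then there are an open set $\omega\supset F$ with
$\Hc(\omega)\le C\eta$ and a $C$-Lipschitz map $v$, equal to $w$ outside
$\omega$, such that for every open $U$ and $1\le p<\infty$
\begin{equation}\label{vest}
\|d(Dv,SO(n))\|_{L^p(U)}\le C\|g\|_{L^p(U+B_\rho)},\qquad
\rho=C\eta^{\frac1{n-1}} .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $\theta=\theta(n)$ be small and take $\delta_0\le1$
from Proposition \ref{P:pairs}. Let $\omega$ be the set $F^\delta$ of
Lemma \ref{L:cover} in the Appendix, with $\delta=3^{1-n}\delta_0$. Take
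a locally finite Whitney covering of $\omega$ by balls
$W_k=B_{s_k}(z_k)$, with $s_k=d(z_k,\R^n\setminus\omega)/20$, such that
the dilated balls $8W_k$ have bounded overlap. Take with it a partition
of unity $\phi_k\in C_c^\infty(W_k)$ with $|D\phi_k|\le C/s_k$. By
\eqref{vol}, $s_k\le C\eta^{1/(n-1)}$. If $W_j$ meets $W_k$, then
$s_j\le\frac{21}{19}s_k$ and $W_j\subset4W_k$.

The ball $21W_k$ is not contained in $\omega$, so
\[
\Hc(F\cap8W_k)\le\delta(21s_k)^{n-1}\le\delta_0(8s_k)^{n-1}.
\]
Let $g_k$ be the mean of $g$ over $8W_k$. Proposition \ref{P:pairs} gives
a rigid motion $l_k$ with $|w-l_k|\le Cs_kg_k$ on $4W_k$, outside a set
of measure at most $\theta(8s_k)^n$. If $W_j$ meets $W_k$ and $\theta$ is
small enough, the two exceptional sets cover at most half of $W_j$. By
\eqref{affine},
\begin{equation}\label{neighbors}
|l_j-l_k|+s_j|Dl_j-Dl_k|\le Cs_j(g_j+g_k)\quad\text{on }W_j .
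\end{equation}

\emph{Step 2.} Set $v=\sum_j\phi_jl_j$ in $\omega$ and $v=w$ elsewhere.
On $W_k$ we have $v-l_k=\sum_j\phi_j(l_j-l_k)$, so \eqref{neighbors}
gives
\begin{equation}\label{pointv}
d(Dv(x),SO(n))\le C\sum_{j:\,x\in W_j}g_j\qquad\text{for }x\in\omega .
\end{equation}
Since $g$ is bounded, $Dv$ is bounded in $\omega$. Also $|w-l_k|\le Cs_k$
at some point of $W_k$, and hence on all of $W_k$. Therefore
$|v-w|\le Cd(\cdot,\R^n\setminus\omega)$, and $v$ is $C$-Lipschitz on
$\R^n$. Outside $\omega$ we have $Dv=Dw$ a.e. Finally, \eqref{vest}
follows from \eqref{pointv}, the inequality
$|W_j|g_j^p\le\int_{8W_j}g^p$, and bounded overlap.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S:proof}

The hypothesis on the wells enters only through the next proposition. We
first derive the theorems from it and then give its proof.

\begin{proposition}\label{P:main}
Suppose that $A_1=I$ and that $\SI_1$ contains a matrix of rank at most
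$2$. Given $L$, there are $\eta_1,C>0$ with the following property. If
$u,v:B_4\to\R^n$ are $L$-Lipschitz and agree outside an open set $\omega$
with $\Hc(\omega)\le\eta_1$, then
\[
\int_{B_{1/2}}d(Du,SO(n))\,dx\le C\int_{B_4}d(Du,K)+d(Dv,SO(n))\,dx .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T2}]
Assume $A_1=I$. After enlarging $\Omega'$, we can choose connected
Lipschitz domains
$\Omega'\subset\subset U\subset\subset U'\subset\subset\Omega$. By
scaling and a finite covering, Proposition \ref{P:main} holds with
$\Omega'$ and $U$ in place of $B_{1/2}$ and $B_4$.

By \eqref{trunc} there is a $C$-Lipschitz map $w$, which we extend to
$\R^n$, with $\|Du-Dw\|_{L^p(U')}\le C\ep$. Let $v$ and $\omega$ be given
by Proposition \ref{P:remove}. For small $\eta_0$ we have
$\|d(Dv,SO(n))\|_{L^p(U)}\le C\ep$. If $p=1$, Proposition \ref{P:main}
applied to $w$ and $v$ gives \eqref{new3}.

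Let $p>1$. By \eqref{fjm} there is $R\in SO(n)$ with
$\|Dv-R\|_{L^p(U)}\le C\ep$. In particular
$\|Du-R\|_{L^p(\Omega'\setminus\omega)}\le C\ep$. We apply Proposition
\ref{P:main} to the maps $Rx+w(x)-v(x)$ and $Rx$. The gradient of the
first equals $R$ a.e.\ outside $\omega$, and it differs from $Du$ by at
most $|Du-Dw|+|Dv-R|$. Hence
\[
\int_{\Omega'\cap\omega}d(Du,SO(n))
\le C\int_{U\cap\omega}d(Du,K)+|Du-Dw|+|Dv-R|
\le C|\omega|^{1-\frac1p}\ep .
\]
Now $F\subset\omega$, $|\omega|\le C\eta^{n/(n-1)}$, and
$d^p(M,SO(n))\le C\,d(M,SO(n))+C\,d^p(M,K)$ for all $M$. This proves
\eqref{new3}. By \eqref{fjm}, $\int_{\Omega'}|Du-R'|^p$ obeys the same
bound for some rotation $R'$. Comparing $R$ and $R'$ on
$\Omega'\setminus\omega$, which is at least half of $\Omega'$, we see
that $R'$ can be replaced by $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Choose $U,U'$ as above, and take $i$ and $F$ from Lemma \ref{L:major}.
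Apply Theorem \ref{T2} on $U$ to the well $K_i$, with $\eta=Ca$ and
$\ep\le2(a\vs)^{1/p}$. The exponent of $a$ is
$\frac n{n-1}(1-\frac1p)+\frac1p=\beta$.
\end{proof}

\subsection{An estimate near one disc}

We fix notation for the proof of Proposition \ref{P:main}. Let $f$ expose
$SO(n)$, with $f(I)=0$, and let the range of the symmetric matrix
$\sigma=Df(I)$ lie in the two-dimensional subspace $P$. For $Q\in SO(n)$
put
\[
f_Q(M)=f(Q^TMQ),\qquad\sigma_Q=Q\sigma Q^T,\qquad
\Phi_Q(H)=f_Q(I+H)-\sigma_Q:H .
\]
Then $\Phi_Q$ is quasiconvex, and $|\Phi_Q(H)|\le C|H|^2$ on bounded
sets, uniformly in $Q$. The function $f_Q$ vanishes on $SO(n)$. For $Q$
in a suitable open neighborhood $\NI$ of $I$ in $SO(n)$, we also have
$f_Q\le-c<0$ on the other wells. So there is $c_1>0$ such that
$d(\cdot,SO(n))+c_1f_Q\le0$ on $K$. Quasiconvex functions are locally
Lipschitz, and therefore, for $M$ in a bounded set and $Q\in\NI$,
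\begin{equation}\label{pointwise}
d(M,SO(n))\le C\,d(M,K)-c_1f_Q(M).
\end{equation}

Let $s=\frac{2n}{n+1}\in(1,2)$. The identity
$2\sym(M-I)=M^TM-I-(M-I)^T(M-I)$ shows that on bounded sets
\begin{equation}\label{symm}
|\sym(M-I)|\le C\,d(M,SO(n))+C|M-I|^s .
\end{equation}
Let $\ep$ be any positive number with
$\ep\ge\int_{B_4}d(Du,K)+d(Dv,SO(n))$, and define
\[
\mu=d(Du,SO(n)),\qquad h=d(Du,K)+d(Dv,SO(n))+|Dv-I|^s+|v-\id|^s .
\]
We may compose $u$ and $v$ with the same rigid motion. By \eqref{fjm},
Poincar\'e's inequality and the bound on $Dv$, we can thus arrange that
\begin{equation}\label{hint}
\int_{B_4}h\le C\ep .
\end{equation}

For $(Q,y)\in\NI\times B_1$ let $\Delta=y+Q(P\cap\overline B_2)$, and let
$\partial\Delta$ be the boundary circle of this disc. For $0<r\le1$ put
\[
\Delta_r=\Delta+B_r\subset B_4,\qquad V(r)=\int_{\Delta_r}\mu,\qquad
E(r)=\int_{\Delta_r}h .
\]

\begin{lemma}\label{L:step}
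There are constants $C_1$ and $b=b(n)>0$ with the following property. If
$0<\delta\le\frac12$, $0<r\le1$ and $|\omega\cap B_r(x)|\le\delta|B_r|$
for all $x\in\partial\Delta$, then
\[
V(r/8)\le C_1E(r)+C_1\delta^{1/n}V(r)
+C_1r^{-b}\big(V(r)+\ep\big)^{1+\frac1{2n}} ,
\]
provided $\ep\le1$.
\end{lemma}

\begin{proof}
Write $x=y+x'+x''$ with $x'\in QP$ and $x''\perp QP$. Let
$\phi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\frac18]$ and to
$0$ on $[\frac14,\infty)$. Set
\[
\zeta(x)=\phi\Big(\frac{|x'|-2}r\Big)\phi\Big(\frac{|x''|}r\Big).
\]
Then $\zeta=1$ on $\Delta_{r/8}$, its support lies in $\Delta_{r/2}$, and
$|D\zeta|\le C/r$. Put $z=u-\id$. As $\sigma_Q$ is symmetric,
\eqref{symm} gives $|\sigma_Q:(Dv-I)|\le Ch$. Hence by \eqref{pointwise}
\begin{equation}\label{split}
V(r/8)\le CE(r)+c_1\Big|\int\zeta\,\sigma_Q:D(u-v)\Big|
-c_1\int\zeta\,\Phi_Q(Dz).
\end{equation}

\emph{Step 1.} We estimate the linear term. Let $x\in\partial\Delta$ and
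$B=B_r(x)$. By \eqref{fjm} there is a rotation $R$ with
$\int_B|Du-R|^s\le C\int_B\mu$. On at least half of $B$ we have $Du=Dv$,
so $|B|\,|R-I|^s\le C\int_B(\mu+h)$. Thus
$\int_B|Du-I|^s\le C\int_B(\mu+h)$. Applying \eqref{symm} to $Du$ and
$Dv$, and then \eqref{korn}, we obtain
\begin{equation}\label{bdryball}
\int_B|u-v|\le C\delta^{1/n}r\int_B(\mu+h).
\end{equation}
The matrix $\sigma_Q$ annihilates $(QP)^\perp$. So $\sigma_QD\zeta$
vanishes outside the $r/2$-neighborhood of the circle $\partial\Delta$.
This is where the rank condition is used. That neighborhood is covered by
balls $B$ as above with bounded overlap. Integration by parts and
\eqref{bdryball} therefore give
\begin{equation}\label{linear}
\Big|\int\zeta\,\sigma_Q:D(u-v)\Big|
=\Big|\int(u-v)\cdot\sigma_QD\zeta\Big|
\le C\delta^{1/n}\big(V(r)+E(r)\big).
\end{equation}

\emph{Step 2.} Put $t=V(r)+\ep$, and note that $t\le C$. We claim that
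for some $b_0=b_0(n)$
\begin{equation}\label{crude}
\int_{\Delta_{r/2}}|Dz|^2\le Cr^{-b_0}t,\qquad
\int_{\Delta_{r/2}}|z|^2\le Cr^{-b_0}t^{1+\frac1n},\qquad
\sup_{\Delta_{r/2}}|z|\le Cr^{-b_0}t^{\frac1{2n}} .
\end{equation}
For each $x\in\Delta$, \eqref{fjm} and Poincar\'e's inequality give a
rigid motion $l_x$ with $\|u-l_x\|_{W^{1,s}(B_r(x))}\le Ct^{1/s}$. If
$x,\tilde x\in\Delta$ and $|x-\tilde x|\le r$, comparison on the
intersection of the two balls gives
\[
\|l_x-l_{\tilde x}\|_{C^1(B_4)}\le Cr^{-n/s}t^{1/s}.
\]
For $x\in\partial\Delta$ the same bound holds for $l_x-\id$. This follows
from \eqref{hint} and \eqref{affine}, because $u=v$ on half of $B_r(x)$.
Any point of $\Delta$ can be joined to $\partial\Delta$ by at most $3/r$
steps in $\Delta$ of length at most $r$. Consequently
\[
\|z\|_{W^{1,s}(B_r(x))}\le Cr^{-1}t^{1/s}\qquad\text{for all }x\in\Delta .
\]
We cover $\Delta_{r/2}$ by at most $Cr^{-2}$ of these balls. Since $Dz$
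is bounded, $|Dz|^2+|Dz|^{2n}\le C|Dz|^s$. This gives the first estimate
in \eqref{crude} and, by the embedding $W^{1,2n}\subset L^\infty$, the
third. The second follows from the embedding $W^{1,s}\subset L^2$, since
$2/s=1+1/n$. On $B_r$ these embeddings cost only fixed powers of $r$.

\emph{Step 3.} We apply Lemma \ref{L:loc} with
$\gamma=2Cr^{-b_0}t^{1/(2n)}$, where $C$ is the constant in
\eqref{crude}. This yields
\[
\int\zeta\,\Phi_Q(Dz)\ge-Cr^{-2b_0-1}t^{1+\frac1{2n}} .
\]
Together with \eqref{split} and \eqref{linear}, this proves the lemma
with $b=2b_0+1$.
\end{proof}

\subsection{Iteration and averaging}

\begin{proof}[Proof of Proposition \ref{P:main}]
\emph{Step 1.} We choose the parameters. Put
\[
\ell=2n(b+n),\qquad\lambda=8^{-\ell-n},\qquad r_k=8^{-k},
\]
and fix $\delta\le\frac12$ with $C_1\delta^{1/n}\le\lambda/2$. A small
constant $\theta\in(0,1)$ will be fixed in Step 2. Since $\mu$ is
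bounded, we may assume $\ep\le\theta/2$. If $\eta_1$ is small enough in
terms of $\theta$, then $\int_{B_4}\mu\le\ep+C|\omega|\le\theta$. Let
$N\ge1$ be the least integer with $\ep>\theta r_N^\ell$.

Let $\omega^\delta$ be the enlargement of $\omega$ given by Lemma
\ref{L:cover}; its content is at most $C\eta_1/\delta$. Call $(Q,y)$
\emph{admissible} if $\partial\Delta\cap\omega^\delta=\emptyset$. By
Lemma \ref{L:cover} and \eqref{vol}, Lemma \ref{L:step} then applies for
every $r\le1$.

\emph{Step 2.} Fix an admissible pair, and write $V_k=V(r_k)$ and
$E_k=E(r_k)$. We claim that
\begin{equation}\label{recursion}
V_{k+1}\le\lambda V_k+C_1E_k+r_k^n\ep\qquad\text{for }0\le k<N .
\end{equation}
Let $k<N$, and suppose this holds for all smaller indices. Since
$V_0\le\theta$ and $E_j\le C\ep$, we get $V_k\le\lambda^k\theta+C\ep$. As
$\ep\le\theta r_k^\ell$, it follows that
$V_k+\ep\le C_2\theta r_k^\ell$, with $C_2$ independent of $k$ and
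$\theta$. By the choice of $\ell$,
\[
C_1r_k^{-b}(V_k+\ep)^{\frac1{2n}}\le C_1(C_2\theta)^{\frac1{2n}}r_k^n .
\]
We fix $\theta$ so that $C_1(C_2\theta)^{1/(2n)}\le\lambda/2$. Lemma
\ref{L:step} now gives \eqref{recursion} for the index $k$, and the claim
follows by induction.

We have $\lambda^N\theta=\theta r_N^{\ell+n}<r_N^n\ep$ and
$\sum_{k<N}\lambda^{N-k}r_k^n\le Cr_N^n$. Iterating \eqref{recursion}, we
therefore find
\begin{equation}\label{iterated}
V_N\le Cr_N^n\ep+C\sum_{k<N}\lambda^{N-k}E_k .
\end{equation}

\emph{Step 3.} The integer $N$ does not depend on the disc. We integrate
\eqref{iterated} over all admissible $(Q,y)$, with respect to the product
of Haar measure and Lebesgue measure. Since $|\Delta_r|\le Cr^{n-2}$,
Fubini's theorem and \eqref{hint} show that the integral of $E_k$ is at
most $Cr_k^{n-2}\ep$. If $\eta_1$ is small, Lemma \ref{L:discs} applies
to $G=\omega^\delta$. It shows that the integral of $V_N$ is at least
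$cr_N^{n-2}\int_{B_{1/2}}\mu$. Thus
\[
cr_N^{n-2}\int_{B_{1/2}}\mu
\le Cr_N^n\ep+C\ep\sum_{k<N}\lambda^{N-k}r_k^{n-2}\le Cr_N^{n-2}\ep .
\]
Dividing by $r_N^{n-2}$ completes the proof.
\end{proof}

\section{Wells that satisfy the hypothesis}\label{S:ex}

Write $U_j=A_j^TA_j$. Inequalities between symmetric matrices are meant
in the sense of quadratic forms.

\begin{proposition}\label{P:ex}
Each of the following conditions implies that $\SI_i$ contains a matrix
of rank at most $2$.
\begin{enumerate}
\item[(a)] $|A_iB|>\max_{j\ne i}|A_jB|$ for some matrix $B$ of rank at
most $2$.
\item[(b)] $|A_i^{-T}B|>\max_{j\ne i}|A_j^{-T}B|$ for some matrix $B$ of
rank at most $2$.
\item[(c)] $|A_iv\wedge A_iw|>\max_{j\ne i}|A_jv\wedge A_jw|$ for some
$v,w\in\R^n$.
\item[(d)] $m\le6$, and no convex combination of $\{U_j\}_{j\ne i}$ is
$\ge U_i$.
\item[(e)] $m\le6$, and no convex combination of $\{U_j^{-1}\}_{j\ne i}$
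is $\ge U_i^{-1}$.
\end{enumerate}
\end{proposition}

Condition \eqref{oldhyp} is the case of (a) and (b) in which $B$ has rank
one.

\begin{proof}
For (a), (b) and (c) we take $f(M)$ to be, respectively,
\[
|MB|^2,\qquad|(\cof M)B|-|A_i^{-T}B|\det M,\qquad|Mv\wedge Mw| .
\]
These functions are polyconvex, frame-indifferent and smooth near $A_i$.
For $\det M>0$ the second equals $(|M^{-T}B|-|A_i^{-T}B|)\det M$. So each
exposes $K_i$. The first two stresses are multiples of $A_iBB^TA_i^T$ and
$A_i^{-T}BB^TA_i^{-1}$, and have the rank of $B$. The third function
depends only on $Mv$ and $Mw$, so its derivative has rank at most $2$.

For (d), we separate the convex hull of $\{U_j-U_i\}_{j\ne i}$ from the
cone of nonnegative matrices. This gives $S\ge0$ with $S:(U_j-U_i)<0$ for
all $j\ne i$. We then use the rank reduction argument of semidefinite
programming \cite{Pa}. If $S$ has rank at least $3$, the symmetric
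matrices whose range lies in that of $S$ form a space of dimension at
least $6>m-1$. This space contains some $S'\ne0$ orthogonal to all the
$U_j-U_i$. For suitable $t\in\R$, the matrix $S+tS'$ is nonnegative and
has smaller rank than $S$. So we may assume that $S$ has rank at most
$2$, and then (a) holds with $B=S^{1/2}$. In the same way (e) implies
(b).
\end{proof}

\begin{remark}
For any $n\ge2$ and $0<\alpha\le\frac12$, consider the three pairwise
compatible wells given by
\[
A_1=I,\qquad A_2=\diag(2,\alpha,1,\dots,1),\qquad
A_3=\diag(\alpha,2,1,\dots,1).
\]
Here $U_2+U_3\ge2I$ and $U_2^{-1}+U_3^{-1}\ge2I$, so \eqref{oldhyp} never
holds for $i=1$. For $\alpha<\frac12$ the first well satisfies (c) with
$v=e_1$, $w=e_2$, and the other two satisfy (a). Thus Theorem \ref{T1}
applies.

This range of $\alpha$ cannot be extended to the endpoint. By \cite{BJ},
the lamination hull of
$SO(2)\diag(2,\frac12)\cup SO(2)\diag(\frac12,2)$ is
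$\{M:\det M=1,\ |M(e_1\pm e_2)|^2\le\frac{17}4\}$, which contains $I$.
So for $\alpha=\frac12$ we have $A_1\in(K_2\cup K_3)^{qc}$, and
\eqref{old} fails for $p=1$ by Theorem \ref{T3}(i). In particular, the
suggestion in \cite[Remark 1]{JL} that three wells need no hypothesis is
not correct.
\end{remark}

\section{Proof of Theorem \ref{T3}}\label{S:nec}

For a compact set $X$ of matrices let
\[
W_X(M)=\inf\Big\{\frac1{|B_1|}\int_{B_1}d(M+D\vp,X):\
\vp\in C_c^\infty(B_1;\R^n)\Big\}.
\]
This function is $1$-Lipschitz, vanishes on $X$, and is quasiconvex
\cite[Theorem 6.9]{Da}. We need the relaxation theorem
\cite[Theorem 9.1]{Da}: if $Z$ is bounded and open and $u$ is Lipschitz,
there are $u_k\in u+W^{1,1}_0(Z;\R^n)$ such that $u_k\to u$ in $L^1$ and
$\int_Zd(Du_k,X)\to\int_ZW_X(Du)$.

We regularize a quasiconvex function $f$ by setting
\[
f^\tau(M)=\int f(MB)\varrho_\tau(B-I)\,dB,
\]
where $\varrho_\tau$ is a standard mollifier on $\R^{n\times n}$ and
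$0<\tau<1$. This preserves quasiconvexity and frame indifference, and
$f^\tau\to f$ locally uniformly as $\tau\to0$. The substitution $B'=MB$
shows that $f^\tau$ is smooth on the invertible matrices.

\begin{proof}[Proof of \textup{(i)}]
If $\SI_i\ne\emptyset$, then $A_i\notin(K\setminus K_i)^{qc}$ by
definition. Conversely, let $f$ be quasiconvex with
$f(A_i)>\max_{K\setminus K_i}f$. Then the regularization of
$M\mapsto\max_{R\in SO(n)}f(RM)$ exposes $K_i$ for small $\tau$.

Now let $A_i\in(K\setminus K_i)^{qc}$, so that
$W_{K\setminus K_i}(A_i)=0$. Fix $a>0$ and a small $\tau>0$. Choose
$\vp\in C_c^\infty(B_1;\R^n)$ with
$\int_{B_1}d(A_i+D\vp,K\setminus K_i)\le\tau$. Put
$u(x)=A_ix+\rho\vp(x/\rho)$ and $\vs=2\tau\rho^n/a$. Then
\[
\frac1\vs\int_{B_1}d(Du,K)+\vs^q|D^2u|^q
\le\frac a2+C(\vp,\tau,a)\,\rho^{q(n-1)}\le a
\]
for small $\rho$. On the other hand,
\[
\min_j\int_{B_{1/2}}d(Du,K_j)\ge c\rho^n=\frac{ca}{2\tau}\,\vs ,
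\]
with $c=c(K)>0$. Since $\tau$ is arbitrary, \eqref{old} fails.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
\emph{Step 1.} Let $n=3$. We first construct a piecewise constant
displacement, supported in a tube, all of whose jumps open. Let
$S(t)=2^{\lfloor t\rfloor}$ and define
\[
z(x)=\sum_{k=1}^2\Big(S(x_3-x_k)(2e_3+e_k)+S(x_3+x_k)(2e_3-e_k)\Big)
\]
in $(-1,1)^2\times\R$, and $z=0$ elsewhere. This function is constant on
the cells of a locally finite polyhedral partition. On a face with normal
$\nu$ across which $z$ jumps by $[z]\ne0$, consider the matrix
$[z]\otimes\nu$.

Inside the tube it is a positive multiple of
$(2e_3\pm e_k)\otimes(e_3\mp e_k)$, which has trace $1$. On the sides
$x_k=\pm1$ its trace is $S(x_3+1)-S(x_3-1)>0$. Since $z(x+e_3)=2z(x)$,
all these matrices are positive multiples of finitely many matrices
$G_j$, $j\ge2$, of rank one and positive trace.

\emph{Step 2.} Put $A_1=I$ and $A_j=I+G_j$. Since $|I|<2$, we can scale
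each $G_j$ by a positive factor so that $|A_j^TA_j|=2$. Let $K$ be the
union of the resulting wells, with repetitions discarded. We have
$\det A_j=1+\mathrm{tr}\,G_j>1$ for $j\ge2$, so $-\det$ exposes $K_1$.
For $j\ge2$, the convex function $|MA_j^T|^2=M^TM:A_j^TA_j$ exposes $K_j$
by the Cauchy--Schwarz inequality. All these stresses have rank $3$.

\emph{Step 3.} For small $\rho>0$ let $z_\rho(x)=z(x/\rho)$. Its jump set
has area at most $C\rho$ in $B_3$. From now on $C$ is independent of
$\rho$, while $C_\rho$ and $c_\rho$ may depend on it. We work in $B_2$
and let $t\to0$ with $\rho$ fixed.

Consider a face on which $[z_\rho]\otimes\nu=\lambda G_j$. In the slab of
thickness $t\lambda$ centered on this face, we replace $tz_\rho$ by the
affine interpolation of its two values. The gradient there is exactly
$G_j$. For large $\Lambda=\Lambda(\rho)$, the slabs are disjoint outside
the $\Lambda t$-neighborhood of the edges of the partition. We multiply
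the result by a smooth cutoff $\chi_t$ that vanishes on this
neighborhood, equals $1$ outside the $3\Lambda t$-neighborhood, and
satisfies $|D^k\chi_t|\le C(\Lambda t)^{-k}$ for $k=1,2$. We also require
$\Lambda\ge\sup_{B_3}|z_\rho|$. We obtain a Lipschitz map $\vp_t$ with
\[
|D\vp_t|\le C,\qquad|\{I+D\vp_t\notin K\}|\le C_\rho t^2,\qquad
|D^2\vp_t|(B_2)\le C\rho+C_\rho t .
\]

Fix $\gamma\in(p,2)$ and put $\vs=t^\gamma$. Let $u$ be the mollification
of $\id+\vp_t$ at scale $\vs$. Then $|D^2u|\le C/\vs$ and
$\|Du-I-D\vp_t\|_{L^1(B_1)}\le\vs|D^2\vp_t|(B_2)$. Therefore
\[
\frac1\vs\int_{B_1}d^p(Du,K)+\vs^q|D^2u|^q
\le C\rho+C_\rho\big(t+t^{2-\gamma}\big).
\]
Given $a>0$, this is at most $a$ if first $\rho$ and then $t$ is small.
Some faces lie in $B_{1/2}$, and $\vs\ll t$. So $Du\in K\setminus K_1$ on
a subset of $B_{1/2}$ of measure at least $c_\rho t$, while $Du=I$ on
most of $B_{1/2}$. The left side of \eqref{old} is thus at least
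$c_\rho t$, whereas $\vs^{1/p}=o(t)$. Hence \eqref{old} fails.

\emph{Step 4.} For $n>3$ we use the matrices $\diag(A_j,I_{n-3})$ and
extend $u$ by the identity in the remaining variables. The wells are
exposed by $|Me_4\wedge\dots\wedge Me_n|-\det M$ and
$|M\diag(A_j^T,0)|^2$, whose stresses again have rank $3$.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
Assume $A_1=I$. If $\SI_1$ were empty, the maps in (i), with $F=B_\rho$,
would violate \eqref{new3}. So some function $f_0$ exposes $K_1$. Suppose
that every nonzero element of $\overline{\SI_1}$ is invertible. Put
\[
T=\{G\in\R^{3\times3}:\sigma:G\le0\text{ for all }\sigma\in\SI_1\},
\qquad W=W_K .
\]

\emph{Step 1.} We claim that
\begin{equation}\label{tangent}
W(I+G)\le C|G|^2\qquad\text{for }G\in T,\quad|G|\le\tfrac12 .
\end{equation}
Let $0<\tau\le|G|$ and $N=I+tG$, with $0\le t\le1$. Then
$0\le W^\tau(A_jN)\le C|G|$ for all $j$. So for a suitable constant $C'$,
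the function $M\mapsto W^\tau(MN)+C'|G|f_0(M)$ exposes $K_1$. By the
definition of $T$, its derivative at $I$ in the direction $G$ is
nonpositive:
\[
DW^\tau(N):(GN)+C'|G|\,Df_0(I):G\le0 .
\]
Since $DW^\tau$ is uniformly bounded, it follows that
$DW^\tau(I+tG):G\le C|G|^2$. We integrate in $t$ and let $\tau\to0$ to
obtain \eqref{tangent}.

\emph{Step 2.} The cone $\overline{\SI_1}$ contains no line. To see this,
suppose that it contains $\pm\sigma\ne0$. By adding small multiples of
functions $|Mv|^2$ to $f_0$, we find $\sigma'\in\SI_1$ that is not a
multiple of $\sigma$. The broken line from $\sigma$ through $\sigma'$ to
$-\sigma$ lies in $\overline{\SI_1}\setminus\{0\}$. Since $n=3$, the
determinant changes sign along it, contrary to our assumption.

Hence the convex hull $\mathcal B$ of the unit vectors in
$\overline{\SI_1}$ is a compact set of invertible matrices. For
$\nu\ne0$, the compact convex set $\mathcal B\nu$ does not contain $0$.
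So there is $b\in\R^3$ with $b\cdot\sigma\nu<-1$ for all
$\sigma\in\mathcal B$.

For small $\rho$ let $\psi(x)=2+x_3-\rho^{-2}(x_1^2+x_2^2)$ and
$Z=B_1\cap\{\psi>0\}$. The set $Z$ lies in a tube of radius $2\rho$, so
$H^2_\infty(Z)\le C\rho$. We fix $\rho<\frac18$ so that this is at most
the constant $\eta_0$ for $\Omega=B_1$, $\Omega'=B_{1/2}$. Since $D\psi$
does not vanish, a partition of unity gives a smooth field $b$ on
$\overline B_1$ with $b\cdot\sigma D\psi\le-|\sigma|$ for all
$\sigma\in\overline{\SI_1}$. Put $z=\psi_+^kb$. Then
\[
Dz=\psi_+^{k-1}\big(k\,b\otimes D\psi+\psi Db\big)\in T
\]
throughout $B_1$, if the integer $k$ is large. Moreover $z(0)\ne0$, and
$z=0$ outside $Z$. Thus $z$ is not affine on $B_{1/2}$.

\emph{Step 3.} By \eqref{tangent} and the relaxation theorem, for small
$t>0$ there is $u_t\in W^{1,1}(B_1;\R^3)$, equal to the identity outside
$Z$, with
\[
\|u_t-\id-tz\|_{L^1(B_1)}\le t^2,\qquad\int_Zd(Du_t,K)\le Ct^2 .
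\]
Estimate \eqref{new3} with $F=Z$ gives
$\int_{B_{1/2}}d(Du_t,SO(3))\le Ct^2$. We truncate by \eqref{trunc}, and
apply \eqref{fjm} with exponent $3/2$ and Poincar\'e's inequality. This
gives rigid motions $l_t$ with $\|u_t-l_t\|_{L^1(B_{1/2})}\le Ct^{4/3}$.
Hence $z$ is the limit in $L^1(B_{1/2})$ of the affine maps
$(l_t-\id)/t$. This contradicts Step 2.
\end{proof}

\section{Appendix: Auxiliary lemmas}

\subsection{Enlarging a set of small content}

\begin{lemma}\label{L:cover}
Let $0<\delta\le1$, $\eta>0$ and $\Hc(F)\le\eta$. There is an open set
$F^\delta\supset F$ with $\Hc(F^\delta)\le C(n)\eta/\delta$ such that
\[
\Hc(F\cap B_r(x))\le\delta r^{n-1}\qquad
\text{whenever }B_r(x)\not\subset F^\delta .
\]
\end{lemma}

\begin{proof}
Cover $F$ by balls $B_{r_k}(x_k)$ with $\sum r_k^{n-1}\le2\eta$. Call a
ball $B$ of radius $r$ \emph{heavy} if
$\sum_{x_k\in B}r_k^{n-1}\ge\delta(r/3)^{n-1}$, and let $F^\delta$ be the
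union of all heavy balls. Each $B_{3r_k}(x_k)$ is heavy, so
$F\subset F^\delta$. Heavy balls have bounded radii, and Vitali's lemma
gives $\Hc(F^\delta)\le2\cdot15^{n-1}\eta/\delta$.

Let $B_r(x)\not\subset F^\delta$, and suppose that $B_{r_k}(x_k)$ meets
$B_r(x)$. Then $r_k<r$, since otherwise $B_r(x)\subset B_{3r_k}(x_k)$.
Hence $x_k\in B_{3r}(x)$. This last ball is not heavy, so the sum of
$r_k^{n-1}$ over all such $k$ is less than $\delta r^{n-1}$.
\end{proof}

\subsection{Circles that avoid a set of small content}

We use the notation $P$, $\NI$ and $\Delta=y+Q(P\cap\overline B_2)$ of
Section \ref{S:proof}.

\begin{lemma}\label{L:discs}
There are $\eta_2,c>0$, depending only on $n$ and $\NI$, with the
following property. Let $G$ be open with $\Hc(G)<\eta_2$, let
$x\in B_{1/2}$ and let $0<r\le1$. Then the set of
$(Q,y)\in\NI\times B_1$ such that $\partial\Delta\cap G=\emptyset$ and
$d(x,\Delta)<r$ has measure at least $cr^{n-2}$.
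\end{lemma}

\begin{proof}
Consider centers $y=x+Q(y'+y'')$ with $y'\in P\cap B_{1/4}$ and
$y''\in P^\perp\cap B_{r/4}$. They satisfy $y\in B_1$ and
$d(x,\Delta)<r$. Fix $y''$, and choose $Q\in SO(n)$ and $y'$
independently and uniformly.

For fixed $\xi\in P$ with $|\xi|=2$, let
$X=x+Q(y'+y''+\xi)\in\partial\Delta$. The law of $X$ is invariant under
rotations about $x$. The radius
$|X-x|=(|y'+\xi|^2+|y''|^2)^{1/2}$ lies in $[1,3]$. It has a bounded
density, because the condition $t_1\le|X-x|\le t_2$ confines $y'$ to a
planar annulus of area at most $\pi(t_2^2-t_1^2)$. Thus $X$ has a density
on $\R^n$ bounded by $C(n)$.

If $\partial\Delta$ meets a ball of radius $\rho\le1$, it has length at
least $\rho$ in the concentric ball of radius $2\rho$. The expected
length in that ball is at most $C\rho^n$, so this event has probability
at most $C\rho^{n-1}$. Summing over a covering of $G$, we find that
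$\partial\Delta$ meets $G$ with probability at most $C\eta_2$. Choose
$\eta_2\le1$ so that this is at most half the Haar measure of $\NI$.
Integration over $y''$, which is absent if $n=2$, gives the result.
\end{proof}

\end{document}
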